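\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\mh}{{\mathfrak m}_h}
\newcommand{\Xb}{{\overline X}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Riemann-Roch for quotients by averaging]{Riemann-Roch for
diagonalizable quotients by averaging over a finite subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Edidin and Graham for the
Riemann-Roch map of the quotient of a smooth scheme by a proper action of a
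diagonalizable group. The quotient map is a finite quotient followed by a
principal torus bundle, and the formula is obtained by averaging over the
finite group. No quasi-projectivity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let a diagonalizable group $G$ act properly on a smooth complex scheme $X$,
with geometric quotient $Y$. Taking invariant sections sends a class $\alpha$
in the equivariant Grothendieck group of $X$ to a class $\alpha^G$ on $Y$.
Edidin and Graham \cite[Theorem 3.1]{EG} computed the image of $\alpha^G$
under the Riemann-Roch map $\tau_Y$ of \cite{BFM} as a sum of contributions
from the fixed loci $X^h$, $h\in G$. Their theorem is an algebraic refinement
of formulas of Atiyah \cite{Atiyah} and Kawasaki \cite{Kawasaki} for such
quotients. In the quasi-projective case it is also a consequence of the work
of To\"en \cite{Toen} on stacks.

The aim of this paper is to give a simpler proof of this result (Theorem
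\ref{thm.main}). The proof in \cite{EG} splits $\alpha$ into components
indexed by elements of $G$. Thomason's localization theorem \cite{Th2} and a
twist reduce the problem to the component at the identity. That component is
then lifted to a finite cover of $X$ on which $G$ acts freely. The cover
exists by a theorem of Seshadri \cite{Seshadri}. The lift exists because the
equivariant Riemann-Roch map becomes an isomorphism after completion, which is
the main theorem of \cite{EGRR}. The same route is followed in \cite{EGN} and
in Edidin's simplified account \cite{Edidin}, and the reduction to a free
cover appears again in the work of Krishna and Sreedhar \cite{KS}. These later
papers treat noncommutative groups as well, which we do not.

Instead of covering $X$, we divide it. Because $G$ is commutative, a single
finite subgroup $\Gamma$ contains all the stabilizers, and the quotient map
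factors as
$$
X \stackrel{p}{\longrightarrow} \Xb = X/\Gamma
\stackrel{\psi}{\longrightarrow} Y,
$$
where $\psi$ is a principal bundle for $G/\Gamma$. For $\psi$, the comparison
of Riemann-Roch maps comes straight from the definition of the equivariant
one. For $p$, taking $\Gamma$-invariants is an average over $h \in \Gamma$,
and the term indexed by $h$ turns out to be the contribution of $X^h$. All the
terms, including $h=1$, are handled by one computation. So we need neither the
free cover nor the Riemann-Roch isomorphism, and the little that we need of
the localization theorem is proved in a few lines. The Riemann-Roch maps and
the map $\phi$ on Chow groups occur in the statement of the theorem; we take
their constructions and formal properties as given.

The individual devices are classical. For a finite group, averaging a
Lefschetz formula is the method of Baum, Fulton and Quart \cite[\S 4]{BFQ};
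Donten-Bury and Weber \cite[\S 3]{DW} use it in the presence of a commuting
torus action. Dividing by a finite subgroup to make a torus action free is a
familiar step in the study of transformation groups. The covering argument of
Section \ref{ss.k} goes back to Segal \cite{Segal}, and the twisting operators
of Section \ref{ss.twist} are those of \cite{EG}. What is new, to our
knowledge, is the observation that the factorization above makes the finite
group method prove the whole theorem.

\section{Background}

Schemes are separated and of finite type over $\C$, points are closed points,
and Grothendieck and Chow groups have complex coefficients. Throughout, $G$ is
a diagonalizable group acting properly on a smooth scheme $X$, and
$\pi\colon X\to Y$ is a geometric quotient, with $Y$ a scheme.

\subsection{Group actions and quotients}
The stabilizers $G_x$ are finite, the orbits are closed, and $\pi$ is affine
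\cite[Proposition 0.7]{GIT}. The invariant open sets of $X$ are the preimages
of the open sets of $Y$. For an equivariant coherent sheaf $\F$, the sheaf
$\pi_*\F$ is graded by the characters of $G$, and $\F^G$ denotes its part of
trivial weight.

For $h\in G$ let $i_h\colon X^h\to X$ be the inclusion of the fixed locus.
This locus is smooth and invariant, and $h$ does not have the eigenvalue $1$
on its normal bundle $N_h$. Its quotient is a closed subscheme
$j_h\colon X^h/G\to Y$. Thus whatever we prove for $X$ holds for $X^h$ too.
Components of different dimensions are treated separately without comment.

\begin{lemma}\label{l.local}
Let $E$ be an equivariant vector bundle on $X$, let $x\in X$, and let
$\chi_1,\dots,\chi_r$ be characters of $G$ such that
$E_x\simeq\bigoplus\chi_i$ as representations of $G_x$. Then on an invariant
neighborhood of $x$ the bundle $E$ has a basis of sections of weights
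$\chi_1,\dots,\chi_r$. In particular, a character which is trivial on $G_x$ is
the weight of a unit on an invariant neighborhood of $x$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_r$ be a corresponding basis of $E_x$. The rule
$gx\mapsto\chi_i(g)^{-1}gv_i$ defines a section of weight $\chi_i$ over the
orbit $Gx\simeq G/G_x$. The orbit is closed in an invariant affine open set.
Restriction of sections from that set to the orbit is surjective, hence
surjective in each weight. Lift the $r$ sections, keeping their weights. The
locus where the lifts form a basis is open, is invariant, and contains $x$.
\end{proof}

Characters $\chi_i$ as in the lemma always exist, since every character of
$G_x$ extends to $G$. Note also that the weight of a unit on an invariant open
set is trivial on the stabilizer of each point of that set.

\begin{prop}\label{p.factor}
There is a finite subgroup $\Gamma\subset G$ which contains every stabilizer
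and for which $G/\Gamma$ is a torus. Let
$\Xb=X/\Gamma=\Spec_Y(\pi_*\co_X)^\Gamma$, and write $\pi=\psi\circ p$, where
$p\colon X\to\Xb$ is the finite quotient map. Then:

(1) $\psi\colon\Xb\to Y$ is a Zariski locally trivial principal
$G/\Gamma$-bundle.

(2) For every equivariant coherent sheaf $\F$ on $X$, the natural equivariant
map $\psi^*(\F^G)\to(p_*\F)^\Gamma$ is an isomorphism.
\end{prop}

\begin{proof}
The group $G_x$ is the common kernel of finitely many characters. By Lemma
\ref{l.local} these are weights of units near $x$, so $G_x$ contains the
stabilizers of all nearby points. By quasi-compactness, every stabilizer lies
in one of finitely many finite subgroups. Write $G$ as the product of a torus
and a finite group $F$, and let $\Gamma$ be generated by $F$ and these
subgroups. It is finite because $G$ is commutative.

Let $\chi_1,\dots,\chi_k$ be a basis of the character group of $G/\Gamma$.
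Assertions (1) and (2) are local on $Y$, so by Lemma \ref{l.local} we may
assume that $X$ has units $u_1,\dots,u_k$ of these weights. For $a\in\Z^k$,
multiplication by the monomial $u^a$ maps $\F^G$ isomorphically onto the part
of $\pi_*\F$ of weight $\chi^a$. Therefore
$$
(\pi_*\F)^\Gamma=\bigoplus_{a\in\Z^k}u^a\F^G .
$$
For $\F=\co_X$ this says that $\Xb=Y\times G/\Gamma$, and for general $\F$ it
is (2).
\end{proof}

We fix $\Gamma$, $p$ and $\psi$ from now on. The action of $G$ on $\Xb$ is
proper, since $G\times\Xb\to\Xb\times_Y\Xb$ is finite and $Y$ is separated.

\subsection{Equivariant $K$-theory and fixed loci}\label{ss.k}
For a $G$-scheme $S$, let $K^G(S)$ and $G^G(S)$ be the Grothendieck groups of
equivariant vector bundles and of equivariant coherent sheaves. They coincide
when $S$ is smooth \cite[Corollary 5.8]{Th1}. For an invariant closed
subscheme $Z\subset S$ there is an exact sequence \cite[Theorem 2.7]{Th1}
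\begin{equation}\label{e.excision}
G^G(Z)\to G^G(S)\to G^G(S\smallsetminus Z)\to 0 .
\end{equation}
These groups are modules over the representation ring $R$, which is the ring
of regular functions on $G$. Let $\mh\subset R$ be the ideal of functions
vanishing at $h$. The support $\Supp\alpha$ of a class $\alpha$ is the set of
$h\in G$ such that no element of $R\smallsetminus\mh$ annihilates $\alpha$.

Put $\lambda_h=\lambda_{-1}(N_h^*)=\sum_k(-1)^k[\Lambda^kN_h^*]\in K^G(X^h)$.
For a vector bundle $E$ on $X^h$ one has canonically
$\mathrm{Tor}_k^{\co_X}(i_{h*}E,\co_{X^h})=E\otimes\Lambda^kN_h^*$, which
gives the self-intersection formula
\begin{equation}\label{e.self}
i_h^*i_{h*}\beta=\lambda_h\beta,\qquad\beta\in K^G(X^h).
\end{equation}

\begin{lemma}\label{l.product}
Let $U_1,\dots,U_n$ be invariant open sets of $X$, and let $Z$ be the reduced
complement of their union. If $\epsilon_k\in K^G(X)$ restricts to zero on
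$U_k$ for each $k$, then $\epsilon_1\cdots\epsilon_n\,G^G(X)$ lies in the
image of $G^G(Z)$.
\end{lemma}

\begin{proof}
Let $Z_k=X\smallsetminus(U_1\cup\dots\cup U_k)$, with its reduced structure.
The class $\epsilon_k$ annihilates $G^G(Z_{k-1}\cap U_k)$, so by
\eqref{e.excision} it carries $G^G(Z_{k-1})$ into the image of $G^G(Z_k)$. The
lemma follows by induction and the projection formula.
\end{proof}

The next proposition is the part of the localization theorem that concerns us.
The argument of Section \ref{s.main} uses only (1). Parts (2) and (3) serve to
define the fraction in formula \eqref{e.main1}.

\begin{prop}\label{p.fixed}
Let $h\in G$.

(1) There is an $s\in R$ with $s(h)\neq0$ and
$s\,G^G(X)\subset i_{h*}G^G(X^h)$.

(2) The localization maps identify $G^G(X)$ with
$\bigoplus_{g\in\Gamma}G^G(X)_{{\mathfrak m}_g}$.

(3) The class $\lambda_h$ is a unit in $K^G(X^h)_{\mh}$.
\end{prop}

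\begin{proof}
(1) If $x\notin X^h$, some character $\chi$ is trivial on $G_x$ and has
$\chi(h)\ne1$. By Lemma \ref{l.local}, $\chi$ is the weight of a unit on an
invariant neighborhood of $x$. This neighborhood misses $X^h$, and the class
$1-\chi$ restricts to zero on it. Cover $X\smallsetminus X^h$ by finitely many
such neighborhoods, and apply Lemma \ref{l.product} with
$s=\prod(1-\chi_k)$.

(2) Let $J\subset R$ be the annihilator of $G^G(X)$. If $g\notin\Gamma$ then
$X^g$ is empty, so $J\not\subset{\mathfrak m}_g$ by (1). Hence $R/J$ is
Artinian, and is the product of its localizations at the points of $\Gamma$.

(3) By Lemma \ref{l.local}, $X^h$ has a finite cover by nonempty invariant
open sets $U_k$ on which $N_h^*$ is a sum of characters $\chi_{kl}$. No
$\chi_{kl}(h)$ equals $1$, so $r_k=\prod_l(1-\chi_{kl})\notin\mh$. Lemma
\ref{l.product} gives $\prod_k(\lambda_h-r_k)=0$, so $\lambda_h$ divides
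$\prod_kr_k$.
\end{proof}

\subsection{Equivariant Chow groups and quotients}\label{ss.chow}
Let $V$ be a representation of $G$, and $U\subset V$ an invariant open set on
which $G$ acts freely. By definition \cite{EIT},
$CH^i_G(S)=CH^i(S\times^GU)$ for $i$ less than the codimension of
$V\smallsetminus U$. We embed $G$ in a torus $(\C^*)^m$ and take
$V=(\C^N)^m$ and $U=(\C^N\smallsetminus0)^m$, with $N$ large. For
$S=X$, $X^h$ or $\Xb$, the product $S\times U$ is covered by invariant affine
open sets, so $S\times^GU$ is a scheme.

Suppose that $G$ acts properly on $S$ with geometric quotient $S/G$. Then
$CH^*_G(S)$ is spanned by the classes of the reduced preimages $W$ of
subvarieties $Z\subset S/G$, and the rule
$$
\phi_S[W]=e_W^{-1}[Z]
$$
defines a map $\phi_S\colon CH^*_G(S)\to CH^*(S/G)$
\cite[Theorem 3 and Proposition 13]{EIT}. Here $e_W$ is the order of the
stabilizer of a general point of $W$. It is clear from this rule that
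$\phi_X\circ i_{h*}=j_{h*}\circ\phi_{X^h}$.

Let $\rho\colon\Xb\times^GU\to Y$ be the map induced by $\psi$. Locally on $Y$
it is the projection $Y\times U/\Gamma\to Y$, so it is smooth. We write
$\psi^*\colon CH^*(Y)\to CH_G^*(\Xb)$ for flat pullback by $\rho$; thus
$\psi^*[Z]=[\psi^{-1}Z]$.

\begin{lemma}\label{l.phi}
We have $\phi_{\Xb}\circ\psi^*=|\Gamma|^{-1}\,\mathrm{id}$ and
$\phi_{\Xb}\circ p_*=\phi_X$.
\end{lemma}

\begin{proof}
Every point of $\Xb$ has stabilizer $\Gamma$, which gives the first formula.
Let $W\subset X$ be the reduced preimage of a subvariety $Z\subset Y$. A
general fiber of $W\to\psi^{-1}Z$ is a $\Gamma$-orbit with $|\Gamma|/e_W$
points. So $p_*[W]=(|\Gamma|/e_W)\,\psi^*[Z]$, and the second formula follows
from the first.
\end{proof}

\subsection{The equivariant Riemann-Roch map}\label{ss.rr}
The ordinary Riemann-Roch map satisfies
\begin{equation}\label{e.pull}
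\tau(f^*\gamma)=\Td(T_f)\,f^*\tau(\gamma)
\end{equation}
for every smooth quasi-projective morphism $f$. The target of $f$ need not be
quasi-projective; see \cite[Theorem 18.3(4)]{Fulton} and the case of the
trivial group in \cite[Theorem 3.1(d)]{EGRR}.

A class $\beta\in G^G(S)$ induces a class $\beta_U$ on $S\times^GU$. The
equivariant Riemann-Roch map is defined in \cite[\S3]{EGRR}, in degrees less
than $N$, by
\begin{equation}\label{e.def}
\tau^G_S(\beta)=\tau_{S\times^GU}(\beta_U)/\Td^G(V).
\end{equation}
Like the ordinary map, it commutes with proper pushforward and satisfies
$\tau^G_S(\epsilon\beta)=\ch^G(\epsilon)\tau^G_S(\beta)$ for
$\epsilon\in K^G(S)$ \cite[Theorem 3.1(b),(c)]{EGRR}. The constant term of
$\ch^G(\epsilon)$ is the rank of $\epsilon$, so $\ch^G(\epsilon)$ is
invertible if this rank is nowhere zero. For $S=X^h$ the scheme $S\times^GU$
is smooth, with tangent class $T_S+V-\Lie G$. Since $\Lie G$ is a trivial
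representation, \eqref{e.def} becomes
\begin{equation}\label{e.smooth}
\tau^G_{X^h}(\beta)=\ch^G(\beta)\Td^G(T_{X^h}).
\end{equation}

\subsection{Twisting and averaging}\label{ss.twist}
Suppose that $h\in\Gamma$ acts trivially on a $G$-scheme $S$. An equivariant
sheaf $\F$ on $S$ is then the direct sum of the eigensheaves $\F_\zeta$ of
$h$, and these are equivariant because $G$ is commutative. Define an operator
$t_h$ on $G^G(S)$ and on $K^G(S)$ by
$$
t_h[\F]=\sum_\zeta\zeta\,[\F_\zeta].
$$
(In \cite{EG}, the class $t_h\beta$ is written $h^{-1}\cdot\beta$ or
$\beta(h)$.) It is immediate that
$t_h(\epsilon\beta)=t_h(\epsilon)\,t_h(\beta)$, and that $t_h$ commutes with
pushforward by finite equivariant maps between schemes on which $h$ acts
trivially. The rank of $t_h\epsilon$ is the trace of $h$ on the fibers of
$\epsilon$. In particular, $t_hs$ has rank $s(h)$ for $s\in R$, and
$t_h\lambda_h$ has rank $\det(1-h\,|\,N_h^*)$, which is nowhere zero.

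If all of $\Gamma$ acts trivially on $S$, then $\F$ decomposes according to
the characters of $\Gamma$. A nontrivial character sums to zero over $\Gamma$,
so
\begin{equation}\label{e.average}
[\F^\Gamma]=\frac1{|\Gamma|}\sum_{h\in\Gamma}t_h[\F].
\end{equation}

\section{The Riemann-Roch theorem for quotients by diagonalizable
groups}\label{s.main}

We can now state and prove the theorem of Edidin and Graham, in both of its
forms.

\begin{thm}[{\cite[Theorem 3.1]{EG}}]\label{thm.main}
Let $X\to Y$ be a geometric quotient for a proper action of a diagonalizable
group $G$ on a smooth scheme $X$. Every $\alpha\in K^G(X)$ has finite support,
and
\begin{align}
\tau_Y(\alpha^G)
&=\sum_{h\in\Supp\alpha}j_{h*}\circ\phi_{X^h}\circ\tau^G_{X^h}
\left(t_h\,\frac{i_h^*\alpha}{\lambda_{-1}(N_h^*)}\right)\label{e.main1}\\
&=\sum_{h\in\Supp\alpha}\phi_X\circ i_{h*}
\left(\frac{\ch^G(t_hi_h^*\alpha)}{\ch^G(t_h\lambda_{-1}(N_h^*))}
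\,\Td^G(T_{X^h})\right).\label{e.main2}
\end{align}
\end{thm}

\begin{remark}
The fraction in \eqref{e.main1} is formed in $G^G(X^h)_{\mh}$ and is then
regarded as an element of $G^G(X^h)$, using parts (3) and (2) of Proposition
\ref{p.fixed}.
\end{remark}

The proof occupies the rest of this section. Let $c_h\in CH^*_G(X^h)$ be the
class in large parentheses in \eqref{e.main2}. It is defined for every
$h\in\Gamma$, and by \eqref{e.smooth},
$$
c_h=\tau^G_{X^h}(t_hi_h^*\alpha)/\ch^G(t_h\lambda_h).
$$

\medskip

{\em Step 1.} We express $\tau_Y(\alpha^G)$ as a sum over $\Gamma$.

The smooth map $\rho\colon\Xb\times^GU\to Y$ is quasi-projective, because its
source is open in $(\Xb\times V)/G$, which is affine over $Y$ (locally it is
$Y\times V/\Gamma$). Its relative tangent bundle is induced by the equivariant
bundle $(\Lie(G/\Gamma)\oplus V)/\Lie G\simeq V$ on $\Xb\times U$. Thus the
Todd class in \eqref{e.pull} cancels the one in \eqref{e.def}, and
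$$
\psi^*\tau_Y(\alpha^G)=\tau^G_{\Xb}(\psi^*(\alpha^G)).
$$
By Proposition \ref{p.factor}(2) and \eqref{e.average},
$$
\psi^*(\alpha^G)=(p_*\alpha)^\Gamma
=\frac1{|\Gamma|}\sum_{h\in\Gamma}t_hp_*\alpha .
$$
Combine these equations and apply $|\Gamma|\,\phi_{\Xb}$. By Lemma
\ref{l.phi} the result is
\begin{equation}\label{e.sum}
\tau_Y(\alpha^G)=\sum_{h\in\Gamma}\phi_{\Xb}\circ\tau^G_{\Xb}(t_hp_*\alpha).
\end{equation}

\medskip

{\em Step 2.} We compute the terms of this sum, and so prove \eqref{e.main2}.

Fix $h\in\Gamma$. By Proposition \ref{p.fixed}(1) we can write
$s\alpha=i_{h*}\beta$, where $s\in R$, $s(h)\ne0$ and $\beta\in G^G(X^h)$.
Push this equation forward to $\Xb$, and also restrict it to $X^h$ using
\eqref{e.self}:
$$
s\,p_*\alpha=(p\circ i_h)_*\beta,\qquad s\,i_h^*\alpha=\lambda_h\beta .
$$
Since $h$ acts trivially on both $\Xb$ and $X^h$, we may apply
$\tau^G\circ t_h$ to both equations. The class $\sigma=\ch^G(t_hs)$ is
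invertible, and it commutes with pushforward by the projection formula. We
obtain
$$
\tau^G_{\Xb}(t_hp_*\alpha)
=p_*i_{h*}\bigl(\sigma^{-1}\tau^G_{X^h}(t_h\beta)\bigr),
\qquad
c_h=\sigma^{-1}\tau^G_{X^h}(t_h\beta).
$$
So the term of \eqref{e.sum} indexed by $h$ is $\phi_{\Xb}(p_*i_{h*}c_h)$,
which equals $\phi_X(i_{h*}c_h)$ by Lemma \ref{l.phi}.

If $h\notin\Supp\alpha$, we may choose $s$ with $s\alpha=0$ and take
$\beta=0$, so $c_h=0$. Moreover $\Supp\alpha\subset\Gamma$ by Proposition
\ref{p.fixed}(1), since elements outside $\Gamma$ have no fixed points. Hence
the support is finite, and $\tau_Y(\alpha^G)$ is equal to the sum
\eqref{e.main2}.

\medskip

{\em Step 3.} We check that \eqref{e.main1} and \eqref{e.main2} agree term by
term.

Let $\theta\in G^G(X^h)$ be the fraction in \eqref{e.main1}. The class
$\lambda_h\theta-i_h^*\alpha$ vanishes after localizing at $\mh$, so it is
annihilated by some $s'\in R$ with $s'(h)\ne0$. Applying
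$\tau^G_{X^h}\circ t_h$ and cancelling $\ch^G(t_hs')$ gives
$\tau^G_{X^h}(t_h\theta)=c_h$. Since
$j_{h*}\circ\phi_{X^h}=\phi_X\circ i_{h*}$, the two terms indexed by $h$ are
equal. Theorem \ref{thm.main} is proved. \qed

\end{document}
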